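\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\x{{\mathbf x}}
\newcommand\W{{\mathcal W}}
\newcommand\des{{\rm des}}
\newcommand\cdes{{\rm cdes}}

\begin{document}

\title[The Ellzey--Wachs formulas]
{A short proof of the Ellzey--Wachs formulas for Smirnov word enumerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E05, 05A05, 05A15}

\begin{abstract}
A word over the positive integers is called a Smirnov word if no letter is immediately repeated. Ellzey and Wachs divided these words into three classes, according to whether the first letter is less than, greater than, or equal to the last, and expanded the descent enumerator of each class in the elementary symmetric functions. Their proof combines a formula of Shareshian and Wachs, a circular formula of Ellzey, the transfer-matrix method, and a determinant evaluation.

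We give a short proof that uses none of these. Deleting the last letter of a word leads to a two-term recurrence along the alphabet, and three values of its solution determine the three enumerators. The formulas of Shareshian--Wachs and of Ellzey become corollaries. The same recurrence gives product formulas for Smirnov words with prescribed first and last letters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\em Smirnov word} of length $n\ge 1$ is a sequence $w=w_1w_2\cdots w_n$ of positive integers in which no two consecutive terms are equal. Write $W_n$ for the set of these words and $[n]$ for $\{1,\dots,n\}$. To $w\in W_n$ we attach the monomial $x_w:=x_{w_1}\cdots x_{w_n}$ in the indeterminates $\x:=x_1,x_2,\dots$, and the statistics
\begin{align*}
\des(w)&:=|\{i\in[n-1]: w_i>w_{i+1}\}|,\\
\cdes(w)&:=|\{i\in[n]: w_i>w_{i+1}\}|,\qquad w_{n+1}:=w_1 .
\end{align*}
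This paper concerns the enumerator
\[
W_n^<(\x,t):=\sum_{\substack{w\in W_n\\ w_1<w_n}}t^{\des(w)}x_w
\]
and its companions $W_n^>(\x,t)$ and $W_n^=(\x,t)$, in which the condition $w_1<w_n$ is replaced by $w_1>w_n$ and by $w_1=w_n$. We write $W_n^{\ne}(\x,t)$ when the condition is $w_1\ne w_n$, and $W_n(\x,t)$ when there is no condition. A tilde indicates that $\cdes$ is used in place of $\des$. Suppressing the arguments $(\x,t)$, we have
\begin{equation}\label{combos}
\begin{aligned}
W_n&=W_n^>+W_n^=+W_n^<, &\qquad W_n^{\ne}&=W_n^>+W_n^<,\\
\tilde W_n&=W_n^>+W_n^=+tW_n^<, & \tilde W_n^{\ne}&=W_n^>+tW_n^<.
\end{aligned}
\end{equation}
The generating functions of all these enumerators share the denominator
\begin{equation}\label{Ddef}
D(\x,t,z):=1-\sum_{i\ge2}t[i-1]_t\,e_i(\x)z^i,
\end{equation}
where $e_i(\x)$ is the $i$th elementary symmetric function and $[i]_t:=(t^i-1)/(t-1)$.

\subsection{Summary of known results}
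Stanley noticed that a theorem of Shareshian and Wachs \cite[Theorem 1.2]{sw} yields
\begin{equation}\label{patheq}
\sum_{n\ge1}W_n(\x,t)z^n=\frac{\sum_{i\ge1}[i]_t\,e_i(\x)z^i}{D(\x,t,z)};
\end{equation}
see \cite[Section 1.1]{ew}. The case $t=1$ goes back to Carlitz, Scoville, and Vaughan \cite{csv}. The circular counterpart
\begin{equation}\label{cycleeq}
\sum_{n\ge1}\tilde W^{\ne}_n(\x,t)z^n=\frac{\sum_{i\ge2}it[i-1]_t\,e_i(\x)z^i}{D(\x,t,z)}
\end{equation}
is due to Stanley \cite[Proposition 5.4]{st} for $t=1$ and to Ellzey \cite[Theorem 6.1]{e} in general. Alexandersson and Panova \cite{ap} gave another proof of it. More recently, Jiang \cite[Section 3]{j} computed a related enumerator of cyclic words from the logarithm of a determinant.

The symmetry of $W_n^<(\x,t)$, $W_n^>(\x,t)$, and $W_n^=(\x,t)$ appears in the notes of Grinberg and Reiner \cite[Exercise 2.9.11]{gr}. Their expansions in the elementary symmetric functions form the main theorem of Ellzey and Wachs \cite[Theorem 2.1]{ew}, which is Theorem~\ref{mainth} below. The proof in \cite{ew}, the only proof of the full theorem known to us, has three stages. The formula for $W_n^=$ comes from the transfer-matrix method and a determinant evaluated in \cite{e}. It is then combined with (\ref{patheq}) and (\ref{cycleeq}) to obtain the formula for $W_n^<$. Reversal of words gives the formula for $W_n^>$. As Ellzey and Wachs point out, their theorem refines (\ref{patheq}) and (\ref{cycleeq}), but their argument does not reprove these formulas because it depends on them.

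\subsection{New results}
In Section~\ref{esec} we prove the three formulas together, starting from the definitions. The only combinatorial step is the deletion of the last letter of a word, and the only equation to be solved is a scalar two-term recurrence. No matrix or determinant occurs, and no earlier result is used. In particular, (\ref{patheq}) and (\ref{cycleeq}) are now consequences of the argument. In Section~\ref{endsec}, which is not needed for the proof, we read off product formulas for words with both end letters prescribed. These show what the coefficients in the formulas for $W_n^<$ and $W_n^>$ count.

Recurrences on an end letter are a standard tool. The work closest in method to ours is that of Kitaev, Mansour, and Remmel \cite[Section 2]{kmr}. They classify words by their first letter and solve a first-order recurrence for the partial sums of the resulting series; a specialization of their Theorem~2.3 telescopes to (\ref{patheq}). The last-letter recurrence for descent polynomials of Smirnov words was used to prove real-rootedness by Leander \cite{l} and by Alexandersson \cite[Section 4]{a}. What we add is the observation that, if the first letter $r$ is held fixed, then suitably weighted partial sums over the last letter satisfy a recurrence that is homogeneous except at $r$. The two values on either side of $r$, together with the final value, are exactly what is needed to separate the three classes of words.

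\section{Expansion in the elementary symmetric functions}\label{esec}

\begin{thm}[Ellzey and Wachs {\cite[Theorem 2.1]{ew}}]\label{mainth}
For $i\ge2$, set
\[
a_i(t):=\sum_{j=0}^{i-2}(j+1)t^j,\qquad
b_i(t):=\sum_{j=1}^{i-1}(i-j)t^j,\qquad
c_i(t):=it[i-2]_t .
\]
Then
\begin{align}
\label{lesseq}
\sum_{n\ge1}W_n^<(\x,t)z^n&=\frac{\sum_{i\ge2}a_i(t)\,e_i(\x)z^i}{D(\x,t,z)},\\
\label{greateq}
\sum_{n\ge1}W_n^>(\x,t)z^n&=\frac{\sum_{i\ge2}b_i(t)\,e_i(\x)z^i}{D(\x,t,z)},\\
\label{equaleq}
\sum_{n\ge1}W_n^=(\x,t)z^n&=\frac{e_1(\x)z-\sum_{i\ge2}c_i(t)\,e_i(\x)z^i}{D(\x,t,z)}.
\end{align}
\end{thm}

We first fix notation. Since $z$ only records the degree in $\x$, we may set $z=1$. Since each monomial involves finitely many variables, we may also restrict the alphabet to $[k]$, with $k$ arbitrary. We therefore work in the integral domain $\Z[t][[x_1,\dots,x_k]]$, in which every series with constant term $1$ is invertible. Denote the left hand sides of (\ref{lesseq})--(\ref{equaleq}) by $\W^<$, $\W^>$, $\W^=$, and omit the arguments of $e_i$ and $D$. By (\ref{Ddef}),
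\begin{equation}\label{Dprod}
(1-t)D=\sum_{i\ge0}(t^i-t)e_i=\prod_{j=1}^k(1+tx_j)-t\prod_{j=1}^k(1+x_j).
\end{equation}

Let $F_{r,s}$ be the sum of $t^{\des(w)}x_w$ over the Smirnov words $w$ on $[k]$, of all lengths, that have first letter $r$ and last letter $s$. For $r\in[k]$ and $0\le j\le k$, define
\[
G_{r,j}:=\sum_{s\le j}F_{r,s}+t\sum_{s>j}F_{r,s}.
\]
Thus $G_{r,j}$ enumerates the Smirnov words that begin with $r$, with descents counted as though the number $j+\frac12$ stood after the last letter. Note that $G_{r,0}=tG_{r,k}$. Below, $\delta_{r,j}$ is the Kronecker delta.

\begin{lemma}\label{steplem}
For all $r,j\in[k]$,
\begin{equation}\label{stepeq}
(1+tx_j)\,G_{r,j}-(1+x_j)\,G_{r,j-1}=(1-t)\,x_j\,\delta_{r,j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H:=\sum_{s<j}F_{r,s}+t\sum_{s>j}F_{r,s}$. A word counted by $F_{r,j}$ either has length one, which requires $j=r$, or arises by appending $j$ to a word counted by $F_{r,s}$ for some $s\ne j$. Appending $j$ creates a descent exactly when $s>j$. Hence $F_{r,j}=x_j(H+\delta_{r,j})$, and so
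\begin{equation}\label{Heq}
\begin{aligned}
G_{r,j}&=H+F_{r,j}=(1+x_j)H+x_j\delta_{r,j},\\
G_{r,j-1}&=H+tF_{r,j}=(1+tx_j)H+tx_j\delta_{r,j}.
\end{aligned}
\end{equation}
Eliminating $H$ gives (\ref{stepeq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Fix $r\in[k]$, and put
\[
P_r(u):=\prod_{j<r}(1+ux_j),\qquad Q_r(u):=\prod_{j>r}(1+ux_j).
\]
The right hand side of (\ref{stepeq}) vanishes for $j\ne r$. Iterating (\ref{stepeq}) over $j<r$, and separately over $j>r$, therefore gives
\[
G_{r,r-1}=\frac{P_r(1)}{P_r(t)}\,G_{r,0}=\frac{tP_r(1)}{P_r(t)}\,G_{r,k},
\qquad
G_{r,r}=\frac{Q_r(t)}{Q_r(1)}\,G_{r,k}.
\]
Substitute these into the remaining case $j=r$ of (\ref{stepeq}). By (\ref{Dprod}), the result is
\[
\frac{(1-t)D}{P_r(t)Q_r(1)}\,G_{r,k}=(1-t)x_r .
\]
Hence
\begin{equation}\label{values}
\begin{aligned}
D\,G_{r,k}&=x_rP_r(t)Q_r(1),\\
D\,G_{r,r}&=x_rP_r(t)Q_r(t),\\
D\,G_{r,r-1}&=t\,x_rP_r(1)Q_r(1).
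\end{aligned}
\end{equation}

Now sum over $r$. A term in the expansion of $x_rP_r(u)Q_r(v)$ corresponds to a subset of $[k]$ containing $r$, with a factor $u$ for each element below $r$ and a factor $v$ for each element above $r$. Thus
\[
\sum_{r=1}^k x_rP_r(u)Q_r(v)=\sum_{i\ge1}(v^{i-1}+uv^{i-2}+\dots+u^{i-1})\,e_i .
\]
The sums of $F_{r,s}$ over $r>s$, $r=s$, and $r<s$ are $\W^>$, $\W^=$, and $\W^<$, respectively. So the three equations in (\ref{values}) become
\begin{align}
\label{sumA} D\,(\W^>+\W^=+\W^<)&=\sum_{i\ge1}[i]_t\,e_i,\\
\label{sumB} D\,(\W^>+\W^=+t\W^<)&=\sum_{i\ge1}it^{i-1}e_i,\\
\label{sumC} D\,(\W^>+t\W^=+t\W^<)&=\sum_{i\ge1}it\,e_i.
\end{align}
The differences $(\ref{sumB})-(\ref{sumA})$, $\;t\cdot(\ref{sumA})-(\ref{sumC})$, and $(\ref{sumC})-(\ref{sumB})$ are
\begin{align*}
(t-1)D\,\W^<&=\sum_{i\ge1}(it^{i-1}-[i]_t)\,e_i=(t-1)\sum_{i\ge2}a_i(t)\,e_i,\\
(t-1)D\,\W^>&=\sum_{i\ge1}(t[i]_t-it)\,e_i=(t-1)\sum_{i\ge2}b_i(t)\,e_i,\\
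(t-1)D\,\W^=&=\sum_{i\ge1}(it-it^{i-1})\,e_i=(t-1)\Big(e_1-\sum_{i\ge2}c_i(t)\,e_i\Big),
\end{align*}
where the last equality in each line follows on multiplying the definition of $a_i(t)$, $b_i(t)$, or $c_i(t)$ by $t-1$. Cancelling $t-1$ and dividing by $D$ completes the proof.
\end{proof}

Recall that a polynomial in $t$ with symmetric function coefficients is {\em $e$-positive} if each coefficient is a nonnegative linear combination of products of elementary symmetric functions. Expanding $1/D(\x,t,z)$ as a geometric series shows, as in \cite{ew}, that $W_n^<(\x,t)$ and $W_n^>(\x,t)$ are $e$-positive. The formulas for the four enumerators in (\ref{combos}) also follow.

\begin{cor}[\cite{sw,e,ew}]\label{fourcor}
Equations (\ref{patheq}) and (\ref{cycleeq}) hold, and
\begin{align}
\label{tildeeq}
\sum_{n\ge1}\tilde W_n(\x,t)z^n&=\frac{\sum_{i\ge1}it^{i-1}e_i(\x)z^i}{D(\x,t,z)},\\
\label{noteqeq}
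\sum_{n\ge1}W^{\ne}_n(\x,t)z^n&=\frac{\sum_{i\ge2}([i]_t+it[i-2]_t)\,e_i(\x)z^i}{D(\x,t,z)}.
\end{align}
\end{cor}

\begin{proof}
By (\ref{combos}), equations (\ref{patheq}) and (\ref{tildeeq}) are (\ref{sumA}) and (\ref{sumB}). Subtracting (\ref{equaleq}) from (\ref{patheq}) gives (\ref{noteqeq}). Subtracting it from (\ref{tildeeq}) gives (\ref{cycleeq}), since $it^{i-1}+it[i-2]_t=it[i-1]_t$.
\end{proof}

\section{Smirnov words with prescribed first and last letters}\label{endsec}

In this section we keep the notation of Section~\ref{esec} and determine the individual series $F_{r,s}$. For distinct $r,s\in[k]$, let $I(r,s)$ be the set of letters strictly between $r$ and $s$, and let $O(r,s):=[k]\setminus(I(r,s)\cup\{r,s\})$.

\begin{thm}\label{endth}
For all $r,s\in[k]$,
\[
D\,F_{r,s}=
\begin{cases}
\displaystyle x_rx_s\prod_{j\in I(r,s)}(1+x_j)\prod_{j\in O(r,s)}(1+tx_j)&\text{if } r<s,\\[4ex]
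\displaystyle t\,x_rx_s\prod_{j\in I(r,s)}(1+tx_j)\prod_{j\in O(r,s)}(1+x_j)&\text{if } r>s,\\[4ex]
x_r\cdot\big(D|_{x_r=0}\big)&\text{if } r=s.
\end{cases}
\]
\end{thm}

The case $r=s$ occurs in the proof of \cite[Theorem 2.1]{ew}, where $D|_{x_r=0}$ arises as a principal minor.

\begin{proof}
Suppose that $s\ne r$, and take $j=s$ in the proof of Lemma~\ref{steplem}. Then $F_{r,s}=x_sH$, and (\ref{Heq}) gives $H=G_{r,s-1}/(1+tx_s)=G_{r,s}/(1+x_s)$. Iterating (\ref{stepeq}) over $j\in I(r,s)$, we obtain
\begin{align*}
F_{r,s}&=\frac{x_sG_{r,s-1}}{1+tx_s}
=\frac{x_sG_{r,r}}{1+tx_s}\prod_{j\in I(r,s)}\frac{1+x_j}{1+tx_j}
&&\text{if } r<s,\\
F_{r,s}&=\frac{x_sG_{r,s}}{1+x_s}
=\frac{x_sG_{r,r-1}}{1+x_s}\prod_{j\in I(r,s)}\frac{1+tx_j}{1+x_j}
&&\text{if } r>s.
\end{align*}
The first two cases now follow from (\ref{values}). For the third, the definition of $G_{r,j}$ and (\ref{values}) give
\[
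(1-t)D\,F_{r,r}=D\,(G_{r,r}-G_{r,r-1})
=x_r\Big(\prod_{j\ne r}(1+tx_j)-t\prod_{j\ne r}(1+x_j)\Big).
\]
By (\ref{Dprod}), the expression in the large parentheses equals $(1-t)D|_{x_r=0}$.
\end{proof}

\begin{remark}
Theorem~\ref{endth} accounts for the coefficients of $a_i(t)$ and $b_i(t)$. Let $S\subseteq[k]$ have $i$ elements, listed in increasing order. For $1\le d\le i-1$, there are $i-d$ pairs $r<s$ in $S$ whose positions in the list differ by $d$. For each such pair, the monomial $\prod_{j\in S}x_j$ has coefficient $t^{i-1-d}$ in $D\,F_{r,s}$ and coefficient $t^d$ in $D\,F_{s,r}$. Summing over all pairs gives
\[
\sum_{d=1}^{i-1}(i-d)t^{i-1-d}=a_i(t)
\qquad\text{and}\qquad
\sum_{d=1}^{i-1}(i-d)t^{d}=b_i(t).
\]
\end{remark}

\end{document}
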